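\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Hessians of smooth cubics]{Log canonical centers and Hessians of smooth cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
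\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
We prove that the Hessian of a smooth cubic hypersurface is irreducible and normal
unless the cubic is of Thom--Sebastiani type. Bricalli, Favale and Pirola
proved this for cubics of dimension at most four. In every dimension we obtain the
stronger conclusion that the Hessian is a Calabi--Yau variety with canonical
singularities. We also show that the Hessian of any smooth cubic has log canonical
threshold one, and we give applications to stability and to the monodromy of the
polar map.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

The base field is $\C$ throughout. Let $V$ be a vector space of dimension
$n+1\geq 3$, let $\pr:=\pr(V)$ be the space of lines in $V$, and let $f$ be a cubic
form on $V$ defining a smooth hypersurface. The Hessian of $f$ is an anticanonical
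divisor on $\pr$, and it is always singular when $n\geq 3$. We study how singular it
can be, with no generality assumption on $f$. (Our terminology for singularities of
pairs is that of \cite{KM}.) We first fix the notation.

\begin{definition}\label{hess_dfn}
We write $f(\cdot,\cdot,\cdot)$ for the symmetric trilinear form with
$f(x,x,x)=f(x)$, and we set $b(x,y):=f(x,y,\cdot)\in V^*$.
\begin{enumerate}
\item
The form $f$ is \emph{smooth} if $b(x,x)\neq 0$ for all $x\in V\setminus\{0\}$.
In this case
\[
G\colon V\to V^*,\qquad G(x):=b(x,x)
\]
is a finite morphism. The induced morphism $g\colon\pr\to\pr(V^*)$ has degree $2^n$
and is called the \emph{polar map}.
\item
For $x\in V$, let $H_x:=b(x,\cdot)\colon V\to V^*$, $K_x:=\ker H_x$ and
$h(x):=\det H_x$. The differential of $G$ at $x$ is $2H_x$, so $h\not\equiv 0$ if
$f$ is smooth. The divisor $\sH:=(h=0)\subset\pr$ of degree $n+1$ is the
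\emph{Hessian} of $f$.
\item
For $1\leq k\leq n$, we set $D_k:=\{[x]\in\pr\mid\dim K_x\geq k\}$. The empty set
is regarded as having infinite codimension.
\item
The form $f$ is \emph{of Thom--Sebastiani type} if $V=V_1\oplus V_2$ for nonzero
subspaces $V_1$, $V_2$ with $b(V_1,V_2)=0$. Equivalently,
$f=f_1(x_0,\dots,x_j)+f_2(x_{j+1},\dots,x_n)$ in suitable coordinates, with
$0\leq j<n$.
\end{enumerate}
\end{definition}

If $f$ is of Thom--Sebastiani type, then $h$ is the product of the Hessian
determinants of $f_1$ and $f_2$, and so $\sH$ is reducible. B.~Segre \cite{segre}
proved the converse for smooth cubic surfaces. The singular locus of $\sH$ for
general $f$ was studied by Adler \cite[Appendix IV]{AR}. For arbitrary smooth cubics,
the best results known to us are the following ones of Bricalli, Favale and Pirola.

\begin{thm}\label{bfp_thm}
Let $f$ be a smooth cubic form.
\begin{enumerate}
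\item $($\cite{BFP1}$)$ The singular locus of $\sH$ is $D_2$.
\item\label{bfp_thm2} $($\cite{BFP2}$)$ Assume that $n\leq 5$. Then $\sH$ is
irreducible and normal if and only if $f$ is not of Thom--Sebastiani type.
\end{enumerate}
\end{thm}

This leaves open whether Theorem \ref{bfp_thm} \eqref{bfp_thm2} holds for $n\geq 6$.
We show that it does, and that much more than normality is true.

\begin{thm}[Main Theorem]\label{mainthm}
Let $f$ be a smooth cubic form in $n+1\geq 3$ variables.
\begin{enumerate}
\item\label{mainthm1}
The pair $(\pr,\sH)$ is lc. Its lc centers are exactly the irreducible components of
$D_k$ of codimension $k$ in $\pr$, for $1\leq k\leq n$.
\item\label{mainthm2}
The following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumii}{\roman{enumii}}
\renewcommand{\labelenumii}{(\theenumii)}
\item $f$ is not of Thom--Sebastiani type.
\item $\codim_\pr D_k\geq k+1$ for all $2\leq k\leq n$.
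\item $(\pr,\sH)$ is plt.
\item $\sH$ is normal and has canonical singularities.
\item $\sH$ is normal.
\item $\sH$ is irreducible.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}\label{main_rmk}
\begin{enumerate}
\item
We have $\omega_\sH\simeq\sO_\sH$. Hence, if $f$ is not of Thom--Sebastiani type,
then $\sH$ is a Calabi--Yau variety with canonical singularities. In particular, its
resolutions have Kodaira dimension zero and it is not uniruled.
\item
Write a smooth cubic as $f_1+\dots+f_r$, where the $f_i$ involve disjoint sets of
variables and cannot be split further. No $f_i$ has exactly two variables, since a
smooth binary cubic is a sum of two cubes. Thus $\sH$ has exactly $r$ irreducible
components.
\item
As in \cite{AR,BFP1,BFP2}, we use the incidence variety $\{b(x,y)=0\}$ and
infinitesimal computations on it. Two observations make the argument independent of
$n$. First, the tangent space to the cone over an lc center is a module over a
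Clifford algebra. Second, a component of the incidence variety which preserves $h$
up to sign is linear. Theorem \ref{bfp_thm} is not used in the proof.
\end{enumerate}
\end{remark}

Theorem \ref{mainthm} determines the stability of the Hessian. The next corollary is
proved in Section \ref{stab_section}.

\begin{corollary}\label{stab_cor}
Let $f$ be a smooth cubic form and let $c\in(0,1)\cap\Q$.
\begin{enumerate}
\item
The hypersurface $\sH$ is GIT semistable. It is GIT stable if and only if $f$ is not
of Thom--Sebastiani type.
\item
The log Fano pair $(\pr,c\sH)$ is K-semistable. It is K-stable if and only if $f$ is
not of Thom--Sebastiani type.
\end{enumerate}
\end{corollary}

The second consequence, proved in Section \ref{mono_section}, concerns the polar map.

\begin{corollary}\label{mono_cor}
The monodromy group of the polar map of a smooth cubic form $f$ is the full symmetric
group on $2^n$ letters if and only if $f$ is not of Thom--Sebastiani type.
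\end{corollary}

The Hessian is the ramification divisor of the polar map. Its log canonicity does not
depend on this map being a gradient, as we show by a separate argument in Section
\ref{quad_section}.

\begin{proposition}\label{quad_prop}
Let $R$ be the ramification divisor of a morphism $\pr^n\to\pr^n$ given by quadrics.
Then $(\pr^n,R)$ is lc.
\end{proposition}

The plan of the paper is the following. Section \ref{lc_section} treats discriminants
of families of quadrics by inversion of adjunction, and reduces the problem to the
dimensions of the loci $D_k$. In Section \ref{TS_section}, we construct a splitting
of $f$ from a component of $D_k$ of codimension $k\geq 2$, and we complete the proof
of Theorem \ref{mainthm}. The remaining statements are proved in Section
\ref{app_section}.

\section{Log canonical centers}\label{lc_section}

In this section, $S$ is a smooth variety and $Q$ is a symmetric matrix of regular
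functions on $S$. We use the following two standard results.

\begin{thm}\label{std_thm}
\begin{enumerate}
\item\label{std_thm1}
$($\cite{kawakita}$)$ Let $L\subset S$ be a smooth prime divisor and let $D$ be an
effective divisor not containing $L$. Then $(S,L+D)$ is lc near $L$ if and only if
$(L,D|_L)$ is lc.
\item\label{std_thm2}
$($\cite{ambro}, \cite[Theorem 7.5]{kollar}$)$ For an lc pair, every irreducible
component of an intersection of lc centers is an lc center.
\end{enumerate}
\end{thm}

\begin{definition}\label{reg_dfn}
We call $Q$ \emph{regular} at $s\in S$ if, for every nonzero constant vector
$y\in\ker Q(s)$, the function ${}^t\!yQy$ has nonzero differential at $s$.
\end{definition}

This says that the total space of the family of quadrics defined by $Q$ is smooth
along the fiber over $s$.

\begin{example}\label{reg_ex}
Let $W$ and $K$ be nonzero vector spaces, and let $\rho\colon W\to\Sym^2K^*$ be a
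linear map whose image has no base point on $\pr(K)$. Restricting $\rho$ to an affine
hyperplane of $W$ not through the origin gives a symmetric matrix on an affine chart
of $\pr(W)$. This matrix is regular at every point $w$. Indeed, if
$0\neq y\in\ker\rho(w)$, then $w'\mapsto\rho(w')(y)$ is a nonzero linear form
vanishing at $w$, and so it is not constant on the chart.
\end{example}

It is classical that a conic bundle over a surface with smooth total space has a
nodal discriminant curve (see \cite{beauville}). We need the following version for
arbitrary rank and dimension.

\begin{proposition}\label{slice_prop}
Assume that $Q$ is regular at $s\in S$. Set $m:=\dim S$ and $k:=\dim\ker Q(s)$.
Then $k\leq m$ and $\det Q\not\equiv 0$. Moreover, let $D:=(\det Q=0)$, and let
$L_1,\dots,L_{m-k}$ be divisors which are smooth at $s$ and have general tangent
hyperplanes there. Then $(S,D+L_1+\dots+L_{m-k})$ is lc near $s$.
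\end{proposition}

\begin{proof}
We argue by induction on $k$, for all $S$ and $Q$ at once. The case $k=0$ is clear.
Assume that $k\geq 1$, and set $K:=\ker Q(s)$. The derivative of $Q$ gives a linear map
\[
\rho\colon T_sS\to\Sym^2K^*,
\]
whose image has no base point on $\pr(K)\simeq\pr^{k-1}$ by regularity. Hence
$k\leq m$. Near $s$, set $S':=L_1\cap\dots\cap L_{m-k}$ and $W:=T_sS'$. Since $W$ is a
general $k$-dimensional subspace of $T_sS$, the system $\rho(W)$ has no base point
either. In particular, $\rho|_W$ is injective, so $\dim\ker\rho(w)<k$ for
$0\neq w\in W$. By Example \ref{reg_ex} and the induction hypothesis, the form
$\delta(w):=\det\rho(w)$ of degree $k$ is nonzero on $W$, and the pair
$(\pr(W),(\delta=0))$ is lc.

Choose a complement of $K$ and write
\[
Q=\begin{pmatrix}P&B\\ {}^t\!B&M\end{pmatrix},
\]
where $P(s)$ is invertible, $B(s)=0$ and $M(s)=0$. The linear part of $M$ at $s$ is
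$\rho$, and $\det Q=\det P\cdot\det(M-{}^t\!BP^{-1}B)$. Thus the initial term of
$\det Q|_{S'}$ at $s$ is $\det P(s)\cdot\delta$. In particular,
$D':=D|_{S'}$ is a divisor of multiplicity $k=\dim S'$ at $s$.

If $k=1$, then $(S',D')$ is clearly lc at $s$. If $k\geq 2$, let
$\pi\colon\tilde{S}\to S'$ be the blowup of $s$, let $E\simeq\pr(W)$ be the exceptional
divisor, and let $\tilde{D}$ be the strict transform of $D'$. We have
\[
\pi^*(K_{S'}+D')=K_{\tilde{S}}+E+\tilde{D},\qquad \tilde{D}|_E=(\delta=0).
\]
By Theorem \ref{std_thm} \eqref{std_thm1}, the pair $(\tilde{S},E+\tilde{D})$ is lc
near $E$. Hence $(S',D')$ is lc near $s$. Applying Theorem \ref{std_thm}
\eqref{std_thm1} another $m-k$ times, we get the assertion.
\end{proof}

\begin{corollary}\label{center_cor}
Assume that $Q$ is regular at every point of $S$. Then $(S,D)$ is lc. Let
$Z\subsetneq S$ be an irreducible closed subset, and let $k$ be the corank of $Q$ at a
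general point of $Z$. Then $\codim_SZ\geq k$, and equality holds if and only if $Z$ is
an lc center of $(S,D)$.
\end{corollary}

\begin{proof}
The pair is lc by Proposition \ref{slice_prop}. The multiplicity of $D$ along $Z$ is at
least $k$, so the log discrepancy of the valuation $\ord_Z$ is at most
$\codim_SZ-k$. Hence $\codim_SZ\geq k$, and $Z$ is an lc center if equality holds.

Conversely, let $Z$ be an lc center, and suppose that $l:=\dim Z<m-k$, where
$m=\dim S$. Take a general point $s\in Z$ and divisors $L_i$ as in Proposition
\ref{slice_prop}. Near $s$, the pair $(S,D+L_1+\dots+L_l)$ is lc, the subvarieties
$Z,L_1,\dots,L_l$ are among its lc centers, and their intersection is $\{s\}$. By
Theorem \ref{std_thm} \eqref{std_thm2}, the point $s$ is an lc center of this pair.
Since $s\in L_{l+1}$, the pair $(S,D+L_1+\dots+L_{l+1})$ is not lc at $s$. This
contradicts Proposition \ref{slice_prop}.
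\end{proof}

\section{Thom--Sebastiani decompositions}\label{TS_section}

In this section, $f$ is a smooth cubic form on $V$. We consider the affine cone
\[
\Gamma:=\{(x,y)\in V\times V\mid b(x,y)=0\}
\]
and the maps $\sigma,\sigma'\colon\Gamma\to V$ given by $\sigma(x,y):=x+y$ and
$\sigma'(x,y):=x-y$. They satisfy $G\circ\sigma=G\circ\sigma'$. Since $f$ is smooth,
their fibers over the origin consist of one point, and so they are finite. As $\Gamma$
is defined by $n+1$ equations, every irreducible component of $\Gamma$ has dimension
$n+1$ and is mapped onto $V$ by both $\sigma$ and $\sigma'$. Two of the components are
$V\times\{0\}$ and $\{0\}\times V$. We call the others \emph{nontrivial}.

\begin{lemma}\label{purity_lem}
Assume that $(h\circ\sigma)^2=(h\circ\sigma')^2$ on a nontrivial component $C$ of
$\Gamma$. Then $f$ is of Thom--Sebastiani type.
\end{lemma}

\begin{proof}
Let $\tilde{C}$ be the normalization of $C$. We keep the notation $\sigma$, $\sigma'$
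for the induced maps $\tilde{C}\to V$. Take a prime divisor $E\subset\tilde{C}$. Let
$e$, $e'$ be the ramification indices of $\sigma$, $\sigma'$ along $E$, and let $r$,
$r'$ be those of $G$ along $\sigma(E)$, $\sigma'(E)$. From
$G\circ\sigma=G\circ\sigma'$ we get $er=e'r'$. Since $h$ is the Jacobian of $G$ up to
a constant, the assumption gives $e(r-1)=e'(r'-1)$. Hence $e=e'$ and $r=r'$.

The field $\C(C)$ is the compositum of $\sigma^*\C(V)$ and $\sigma'{}^*\C(V)$ over
$\C(V^*)$. By Abhyankar's lemma, we have $er=\operatorname{lcm}(r,r')=r$. Thus
$\sigma\colon\tilde{C}\to V$ is unramified in codimension one. It is \'etale by the
purity of the branch locus, and it is an isomorphism since $V$ is simply connected.

The morphism $A:=\sigma'\circ\sigma^{-1}\colon V\to V$ commutes with scalar
multiplication, so it is linear. We have $A\neq\pm\mathrm{id}$ since $C$ is
nontrivial. Moreover $G\circ A=G$, that is,
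\[
b(Au,Au')=b(u,u')\qquad(u,u'\in V).
\]
Hence $A$ is invertible and each of its orbits lies in a fiber of $G$. It follows that
$A$ has finite order and is diagonalizable. If $Au=\lambda u$ with $u\neq 0$, then
$\lambda^2G(u)=G(u)\neq 0$. Therefore $V=V_+\oplus V_-$, where $V_\pm\neq 0$ are the
eigenspaces for $\pm 1$. The displayed equality gives $b(V_+,V_-)=0$.
\end{proof}

For a component $C$ of $\Gamma$, let $X_C\subset V$ be the closure of its image under
the first projection, and let $k_C$ be the minimum of $\dim K_x$ for $x\in X_C$. Let
$X_C^\circ$ be the set of smooth points $x\in X_C$ such that $\dim K_x=k_C$ and
$G|_{X_C}$ is an immersion at $x$. Since $G$ is finite, $X_C^\circ$ is open and dense
in $X_C$. The part of $\Gamma$ over $X_C^\circ$ is a vector bundle of rank $k_C$. It
is irreducible and contains a dense subset of $C$, so its closure is $C$. Hence
\begin{equation}\label{dim_eq}
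\dim X_C+k_C=n+1.
\end{equation}

For the rest of this section, we fix a general vector $v\in V$. Since $\sigma$ is
finite, we may assume that $h(v)\neq 0$ and that the following hold for every component
$C$ and every $(x,y)\in C$ with $x+y=v$:
\begin{itemize}
\item[(a)] $x\in X_C^\circ$.
\item[(b)] If $h(x-y)=\pm h(v)$, then $(h\circ\sigma)^2=(h\circ\sigma')^2$ on all of $C$.
\end{itemize}

\begin{lemma}\label{cliff_lem}
Let $(x,y)\in C$ with $x+y=v$. Set $K:=K_x$, $k:=\dim K$ and $T:=T_xX_C\subset V$.
For $a\in V$, let $q_a$ be the quadratic form $u\mapsto f(a,u,u)$ on $K$, and set
$\sQ:=\{q_a\mid a\in V\}$.
\begin{enumerate}
\item\label{cliff_lem1}
We have $V=T\oplus K$ and $f(T,K,K)=0$. Moreover, $\sQ=\{q_a\mid a\in K\}$, and any
basis $q_1,\dots,q_k$ of $\sQ$ is a regular sequence.
\item\label{cliff_lem2}
There is a linear map $\phi\colon K\to\End(T)$ such that
\[
b(u,a)=b(x,\phi(u)a)\qquad(u\in K,\ a\in T).
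\]
\item\label{cliff_lem3}
We have $\phi(u)^2=\sum_{j=1}^kq_j(u)\psi_j$, where the $\psi_j\in\End(T)$ commute with
each other and with all the $\phi(u)$.
\item\label{cliff_lem4}
For some constant $\gamma\neq 0$, we have
\[
h(x+u)=\gamma\cdot\det\bigl(f(u,\cdot,\cdot)|_K\bigr)\cdot\det\bigl(1+\phi(u)\bigr)
\qquad(u\in K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the map $H_x$ is injective on $T$. Together with \eqref{dim_eq}, this gives
$V=T\oplus K$. Hence $\langle\cdot,\cdot\rangle:=f(x,\cdot,\cdot)$ is nondegenerate
on $T$, and $H_x$ maps $T$ isomorphically onto $K^\perp\subset V^*$.

Given $a\in T$, take an analytic arc $x(t)=x+ta+t^2a'+\cdots$ in $X_C^\circ$, and write
\[
H_{x(t)}=\begin{pmatrix}P(t)&B(t)\\ {}^t\!B(t)&M(t)\end{pmatrix}
\]
with respect to $V=T\oplus K$. This matrix has rank $\dim T$, and $P(0)$ is invertible.
Therefore
\begin{equation}\label{schur_eq}
M(t)={}^t\!B(t)P(t)^{-1}B(t).
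\end{equation}
Since $B(0)=0$, the terms of order one give $f(a,K,K)=0$. Thus $\sQ$ is spanned by the
$q_a$ with $a\in K$. Since $f$ is smooth, the members of $\sQ$ have no common zero in
$K\setminus\{0\}$. Hence $\dim\sQ=k$ and \eqref{cliff_lem1} holds. For $u\in K$ and
$a\in T$, we have $b(u,a)\in K^\perp=H_x(T)$, which gives \eqref{cliff_lem2}. Note that
$\langle\phi(u)a_1,a_2\rangle=f(u,a_1,a_2)$, so $\phi(u)$ is self-adjoint. The matrix
$H_{x+u}$ is block diagonal by \eqref{cliff_lem1}, and \eqref{cliff_lem4} follows.

The terms of order two in \eqref{schur_eq} give
\[
q_{a'}(u)=\langle\phi(u)a,\phi(u)a\rangle=\langle\phi(u)^2a,a\rangle\qquad(u\in K).
\]
As $a\in T$ is arbitrary and $\phi(u)^2$ is self-adjoint, every matrix entry of
$\phi(u)^2$ belongs to $\sQ$. So we can write $\phi(u)^2=\sum_jq_j(u)\psi_j$. Then
\[
\sum_{j=1}^kq_j(u)\,[\phi(u),\psi_j]=[\phi(u),\phi(u)^2]=0.
\]
A regular sequence of quadrics has no nonzero linear syzygy. Hence
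$[\phi(u),\psi_j]=0$ for all $u$ and $j$. Finally, each $\psi_j$ is a linear
combination of operators $\phi(u)^2$, because the $q_j$ are linearly independent. Thus
the $\psi_j$ commute with each other.
\end{proof}

Lemma \ref{cliff_lem} \eqref{cliff_lem3} says that $T$ is a module over the Clifford
algebra of the system of quadrics $\sQ$, in the sense familiar from the Koszul duality
of complete intersections (see \cite{kapranov}). We now prove the key step.

\begin{thm}\label{split_thm}
Assume that $f$ is not of Thom--Sebastiani type. Then $k_C=1$ for every nontrivial
component $C$ of $\Gamma$.
\end{thm}

\begin{proof}
Take any $(x,y)\in\Gamma$ with $x+y=v$ and $x\neq 0$, and a component through it. We use
the notation of Lemma \ref{cliff_lem}. The simultaneous generalized eigenspaces of the
$\psi_j$ give a decomposition
\[
T=\bigoplus_{q\in\sQ}T_q
\]
such that, for all $u\in K$, the subspace $T_q$ is stable under $\phi(u)$ and
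$\phi(u)^2-q(u)$ is nilpotent on it. Among the nonzero linear forms $\ell\in K^*$ with
$T_{\ell^2}\neq 0$, choose a maximal family $\ell_1,\dots,\ell_m$ of pairwise
non-proportional ones. The family may be empty. By Lemma \ref{cliff_lem}
\eqref{cliff_lem1}, there are $e_i\in K$ with $q_{e_i}=\ell_i^2$.

\begin{claim}\label{det_claim}
Let $u,u'\in K$ satisfy $b(u,u)=b(u',u')$ and $\ell_i(u)=\ell_i(u')$ for all $i$. Then
$\det(1+\phi(u))=\det(1+\phi(u'))$.
\end{claim}

\begin{proof}[Proof of Claim \ref{det_claim}]
It suffices to treat each $T_q\neq 0$. For $w\in K$, every eigenvalue of
$\phi(w)|_{T_q}$ is a square root of $q(w)$.

Assume that $q=\ell^2$, where $\ell=0$ is allowed. For each $w$, the determinant of
$1+\phi(w)$ on $T_q$ is $(1+\ell(w))^\alpha(1-\ell(w))^\beta$ for some nonnegative
integers with $\alpha+\beta=\dim T_q$. Since $K$ is irreducible, one pair
$(\alpha,\beta)$ works for all $w$. We are done, because $\ell(u)=\ell(u')$.

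Assume that $q$ is not a square. Let $\tau(w)$ be the trace of $\phi(w)|_{T_q}$. As
above, there is an integer $\mu$ with $\tau^2=\mu^2q$ on $K$. Since $\tau$ is linear, we
have $\mu=0$. So the two square roots of $q(w)$ occur with the same multiplicity when
$q(w)\neq 0$. The determinant is then identically $(1-q(w))^{(\dim T_q)/2}$, and we
have $q(u)=q(u')$.
\end{proof}

\begin{claim}\label{diag_claim}
The vectors $e_1,\dots,e_m$ form a basis of $K$. They satisfy
\[
f(e_i)=\ell_i(e_i)^2\neq 0,\qquad \ell_i(e_j)=0,\qquad b(e_i,e_j)=0\qquad(i\neq j).
\]
Moreover, $y=\sum_ic_ie_i$ with all $c_i\neq 0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{diag_claim}]
For $u\in K$, the linear form $b(e_i,u)$ vanishes on $T$, and its restriction to $K$ is
$\ell_i(u)\ell_i$. Thus $b(e_i,u)=0$ if and only if $\ell_i(u)=0$. In particular,
$\ell_i(e_i)\neq 0$ since $f$ is smooth. For $i\neq j$, the symmetry of $b$ gives
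$\ell_i(e_j)\ell_i=\ell_j(e_i)\ell_j$, and so $\ell_i(e_j)=0$. Hence
\[
K=K'\oplus\C e_1\oplus\dots\oplus\C e_m,\qquad K':=\bigcap_i\ker\ell_i,
\]
and $b$ vanishes on any two distinct summands. Write $y=y'+\sum_ic_ie_i$ with $y'\in K'$.
The form $f(y,\cdot,\cdot)|_K$ is block diagonal, with blocks $f(y',\cdot,\cdot)|_{K'}$
and $c_if(e_i)$. It is nondegenerate by Lemma \ref{cliff_lem} \eqref{cliff_lem4}, since
$h(v)\neq 0$. Thus all the $c_i$ are nonzero.

Suppose that $K'\neq 0$. Then $y'\neq 0$ for the same reason. The vectors $y$ and $y-2y'$
satisfy the assumption of Claim \ref{det_claim}. By Lemma \ref{cliff_lem}
\eqref{cliff_lem4}, we get
\[
h(v-2y')=(-1)^{\dim K'}h(v).
\]
We have $(v-y',y')\in\Gamma$. Moreover $v-y'=x+\sum_ic_ie_i\neq 0$, because
$b(x,x)\neq 0$ implies $x\notin K$. So any component of $\Gamma$ through $(v-y',y')$ is
nontrivial. By (b) and Lemma \ref{purity_lem}, the form $f$ is of Thom--Sebastiani type,
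contrary to our assumption. Hence $K'=0$.
\end{proof}

Now let $C$ be a nontrivial component. Then $X_C\neq\{0\}$ and $k_C\geq 1$. Take
$(x,y)\in C$ with $x+y=v$. We have $x\neq 0$ by (a) and \eqref{dim_eq}. Suppose that
$k_C\geq 2$. Then Claim \ref{diag_claim} provides at least two vectors $e_1$, $e_2$.

Since $b(e_1,e_2)=0$, polarizing Lemma \ref{cliff_lem} \eqref{cliff_lem3} gives
\[
\phi(e_1)\phi(e_2)+\phi(e_2)\phi(e_1)=0.
\]
On the nonzero space $T_{\ell_2^2}$, the operator $\phi(e_1)$ is nilpotent and
$\phi(e_2)$ is invertible. The kernel of $\phi(e_1)$ on this space is therefore nonzero
and stable under $\phi(e_2)$. So there are $0\neq a\in T$ and $\lambda\neq 0$ with
$\phi(e_1)a=0$ and $\phi(e_2)a=\lambda a$. By Lemma \ref{cliff_lem} \eqref{cliff_lem2},
the vectors $a$, $e_2$ and $z:=\lambda x$ all lie in $K_{e_1}$, and
\begin{equation}\label{final_eq}
b(z,e_2)=0,\qquad b(z,a)=b(e_2,a).
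\end{equation}

The point $(c_1e_1,v-c_1e_1)$ lies on $\Gamma$, and $c_1e_1\neq 0$. We apply Claim
\ref{diag_claim} to this point in place of $(x,y)$. We obtain a basis $\{w_i\}$ of
$K_{e_1}$ with $f(w_i)\neq 0$ and $b(w_i,w_j)=0$ for $i\neq j$. The linear forms
$b(w_i,w_i)$ are linearly independent, as one sees by evaluating them on the $w_j$. Write
\[
z=\sum_iz_iw_i,\qquad e_2=\sum_ip_iw_i,\qquad a=\sum_ia_iw_i.
\]
Then \eqref{final_eq} says that $z_ip_i=0$ and $z_ia_i=p_ia_i$ for all $i$. Hence
$z_ia_i=0$ for all $i$, that is, $b(z,a)=0$. Thus $a\in K_x\cap T=\{0\}$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $f$ is smooth, Example \ref{reg_ex} applies to the map $x\mapsto H_x$. By Corollary
\ref{center_cor}, the pair $(\pr,\sH)$ is lc, we have $\codim_\pr D_k\geq k$ for all $k$,
and the lc centers are as described in \eqref{mainthm1}.

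We prove \eqref{mainthm2}. Assume (i), and let $Z$ be a component of $D_k$ of codimension
$k$. Let $X\subset V$ be the cone over $Z$. By Corollary \ref{center_cor}, we have
$\dim K_x=k$ for general $x\in X$. The closure $C$ of the bundle of these kernels has
dimension $n+1$. So it is a nontrivial component of $\Gamma$ with $k_C=k$, and $k=1$ by
Theorem \ref{split_thm}. This proves (ii).

If (ii) holds, then every lc center is a divisor by \eqref{mainthm1}, and (iii) follows.
If (iii) holds, then $\sH$ is normal and klt by \cite[Theorem 5.50 and Proposition
5.51]{KM}. Since $K_\sH$ is Cartier, we get (iv). Clearly (iv) implies (v). As $n\geq 2$,
the hypersurface $\sH$ is connected, so (v) implies (vi). We saw in Section
\ref{intro_section} that (vi) implies (i).
\end{proof}

\begin{example}\label{sharp_ex}
Both the smoothness and the degree matter. The singular cubic $x_0x_1x_2$ is not of
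Thom--Sebastiani type, but its Hessian is reducible. The Hessian of the Fermat
hypersurface of degree $d$ is defined by $(x_0\cdots x_n)^{d-2}$, so the corresponding
pair is not lc when $d\geq 4$.
\end{example}

\section{Applications and complements}\label{app_section}

\subsection{Stability of the Hessian}\label{stab_section}

\begin{proof}[Proof of Corollary \ref{stab_cor}]
Assume that $f$ is of Thom--Sebastiani type. Scaling $V_1$ gives a nontrivial action of
$\C^*$ on $\pr$ which preserves $\sH$. Hence $\sH$ is not GIT stable and $(\pr,c\sH)$ is
not K-stable. For the other assertions, note that Theorem \ref{mainthm} gives
\begin{equation}\label{lc_eq}
\ord_F\sH\leq A_\pr(F)
\end{equation}
for every prime divisor $F$ over $\pr$, where $A_\pr$ is the log discrepancy. If $f$ is
not of Thom--Sebastiani type, then equality holds only for $F=\sH$.

(1) Take coordinates $x_0,\dots,x_n$ and integers $w_i\geq 0$, not all zero, with
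$\min_iw_i=0$. The associated monomial valuation is a multiple of some $\ord_F$, and
$F\neq\sH$ because its center is a linear subspace. Its log discrepancy is $\sum_iw_i$.
Its value on $\sH$ is the least weight of a monomial of $h$. Since $\deg h=n+1$, the
inequality \eqref{lc_eq} is the Hilbert--Mumford inequality for these weights. The
assertion follows.

(2) For a prime divisor $F$ over $\pr$, set
\[
S(F):=\frac{1}{(n+1)^n}\int_0^\infty\vol(-K_\pr-tF)\,dt.
\]
By the valuative criterion (\cite{fujita,li}, and \cite{BX} for K-stability), the pair
$(\pr,c\sH)$ is K-semistable (resp., K-stable) if and only if
\[
c\bigl(A_\pr(F)-\ord_F\sH\bigr)+(1-c)\bigl(A_\pr(F)-S(F)\bigr)
\]
is nonnegative (resp., positive) for all $F$. The first term is nonnegative by
\eqref{lc_eq}, and so is the second since $\pr$ is K-semistable. If $f$ is not of
Thom--Sebastiani type, then the first term vanishes only for $F=\sH$. In that case
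$A_\pr(F)-S(F)=1-1/(n+1)>0$.
\end{proof}

\subsection{Monodromy of the polar map}\label{mono_section}

\begin{proof}[Proof of Corollary \ref{mono_cor}]
If $f$ is of Thom--Sebastiani type, then $(v_1,v_2)\mapsto(v_1,-v_2)$ is a nontrivial deck
transformation of $g$. The monodromy group then has a nontrivial centralizer, so it is not
the symmetric group on $2^n\geq 4$ letters.

Assume that $f$ is not of Thom--Sebastiani type. By Theorems \ref{mainthm} and
\ref{split_thm} and by \eqref{dim_eq}, the cone $\Gamma$ has exactly one nontrivial
component, and this component lies over the cone over $\sH$. By uniqueness, it is stable
under $(x,y)\mapsto(y,x)$. Hence $\iota([x]):=\pr(K_x)$ is a birational involution of $\sH$.

Let $B:=g(\sH)$ be the branch divisor of $g$. For general $[x]\in\sH$, the tangent space of
the cone over $B$ at $G(x)$ is $H_x(V)=K_x^\perp$. Thus $\iota$ is the composite of $g|_\sH$
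with the Gauss map of $B$. It follows that $g|_\sH\colon\sH\to B$ is birational. Since $\sH$
is reduced, the local monodromy of $g$ around a general point of $B$ is a transposition.
These local monodromies generate the monodromy group, because $\pr(V^*)$ is simply
connected. A transitive group generated by transpositions is the full symmetric group.
\end{proof}

\subsection{Quadratic endomorphisms}\label{quad_section}

The last step of the following proof compares a determinant with the corresponding
incidence scheme. For comparisons of this kind, see \cite{BM}.

\begin{proof}[Proof of Proposition \ref{quad_prop}]
The morphism is given by $x\mapsto\beta(x,x)$, where
$\beta\colon\C^{n+1}\times\C^{n+1}\to\C^{n+1}$ is symmetric bilinear and
$\beta(x,x)\neq 0$ for $x\neq 0$. We have $R=(\det\beta(x,\cdot)=0)$. Let $\mathfrak{a}$ be
the ideal sheaf on $Y:=\pr^n\times\pr^n$ generated by the components of $\beta(x,y)$.

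\begin{claim}\label{lct_claim}
We have $\lct(Y;\mathfrak{a})\geq n+1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{lct_claim}]
Suppose that $c:=\lct(Y;\mathfrak{a})<n+1$. Let $Z\neq\emptyset$ be the subscheme defined
by the multiplier ideal $\mathcal{J}:=\mathcal{J}(\mathfrak{a}^c)$. The sheaf
$\mathfrak{a}\otimes\sO(1,1)$ is globally generated and $-K_Y-c\cdot\sO(1,1)$ is ample. By
the Nadel vanishing theorem \cite[Corollary 9.4.15]{laz}, we have $H^i(Y,\mathcal{J})=0$ for
$i>0$. This also holds for $i=0$, so $\chi(\sO_Z)=1$.

On the other hand, the involution exchanging the factors of $Y$ preserves $Z$. It acts
freely on $Z$, since $\mathfrak{a}$ is trivial along the diagonal. So $Z$ is an \'etale
double cover of a projective scheme, and $\chi(\sO_Z)$ is even by
\cite[Example 18.3.9]{fulton}. This is a contradiction.
\end{proof}

Let $F$ be a prime divisor over $\pr^n$, and let $t$ be a uniformizer of its valuation ring.
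Trivialize $\sO(1)$ at the center of $F$. Over the valuation ring, we can bring the matrix
$\beta(x,\cdot)$ to the diagonal form with entries $t^{m_0},\dots,t^{m_n}$, where
$m_0\geq m_i$ for all $i$. Note that $\ord_FR=\sum_im_i$. In the corresponding coordinates
on the second factor of $Y$, and on the chart $y_0=1$, the ideal $\mathfrak{a}$ becomes
\[
(t^{m_0},\,t^{m_1}y_1,\dots,t^{m_n}y_n).
\]
Extend $\ord_F$ to the monomial valuation in which $y_i$ has weight $m_0-m_i$. Its value on
$\mathfrak{a}$ is $m_0$, and its log discrepancy over $Y$ is
$A_{\pr^n}(F)+\sum_i(m_0-m_i)$. By Claim \ref{lct_claim}, we have
\[
A_{\pr^n}(F)+(n+1)m_0-\ord_FR\geq(n+1)m_0.
\]
Hence $(\pr^n,R)$ is lc.
\end{proof}

\end{document}
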